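\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\bH}{\mathbf H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the Fredholm theorem for\\ folded holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A folded holomorphic map into a folded symplectic 4-manifold has two
pseudo-holomorphic halves, which are coupled along the fold by a
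nonlocal boundary condition. For circle-invariant folds, J.~von
Bergmann proved that the linearized operator is Fredholm on $H^s$ for
every $s>\frac12$, that its kernel is smooth, and that its index is
given by a formula of Riemann--Roch type.

We give a simpler proof of this theorem. One triangular change of the
unknown removes the nonlocal term. Up to a compact operator, what
remains is the Cauchy--Riemann operator of a vector bundle over the
closed domain. The proof uses no pseudo-differential operators, and it
gives the Fredholm property and the index together.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of M.~Gromov \cite{Gr}, moduli spaces of
pseudo-holomorphic curves have been a basic tool in symplectic
topology. They are finite dimensional because the linearized
Cauchy--Riemann operator is Fredholm, and any extension of the theory
has to recover this fact.

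Folded symplectic forms were studied by A.~Cannas da Silva,
V.~Guillemin and C.~Woodward in \cite{CGW}. Unlike symplectic forms,
they exist on all orientable 4-manifolds \cite{Ca}. In \cite{vB}
J.~von Bergmann defined holomorphic maps into such manifolds. These
maps jump at the fold, and the jump is determined by maps from an
auxiliary surface $S$ into the fold. The linearized jump condition has
the form $\xi_-=B\xi_+$ with a nonlocal operator $B$. The main theorem
of \cite{vB} is that this boundary value problem is Fredholm.

The proof in \cite{vB}, which is the only one known to us, treats $B$
as a pseudo-differential operator. It computes the symbol of $B$ from a
Calder\'on projector, tests it against the Calder\'on projectors of the
two halves, and applies the general theory of elliptic boundary
problems from \cite{BW}. Two homotopies of boundary conditions then
reduce the index to the Riemann--Roch theorem for bordered surfaces.

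In this article we show that the nonlocal term can be removed instead.
Its values are boundary values of functions on $S$ that are holomorphic
up to a finite dimensional error, and $S$ lies on the same side of the
dividing curve as the domain of $\xi_-$. So the term can be absorbed
into $\xi_-$, at the price of a compact change in the equation. The new
boundary condition just says that $\xi_+$ and $\xi_-$ fit together to a
section of one bundle over the closed domain.

The complete argument consists of Lemma~\ref{lem:extension},
Lemma~\ref{lem:cut} and the proof of Theorem~\ref{thm:main}. Besides
basic facts on Sobolev spaces, its analytic input is the scalar Laplace
equation and the Riemann--Roch theorem for closed surfaces. From
\cite{vB} we take only definitions. Section~\ref{sec:deformations},
which the proof does not need, gives a short derivation of $B$ from the
nonlinear problem.

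The local part of $B$ already appears in \cite{vB}, as the endpoint
$B_0$ of the first homotopy. The passage from a local transmission
condition to a glued bundle is classical; see \cite{BoW,Te}, and
\cite{BB} for general first order operators. Lemma~\ref{lem:cut} is a
version of it. Lemma~\ref{lem:extension} is a weak form of the
well-known fact that the Hilbert transform of a bordered surface
depends, up to smoothing, only on the oriented boundary. We prove both
lemmas directly. What is new is the change of unknown that reduces the
theorem to them. Section numbers in \cite{vB} refer to the arXiv
version of November 2005.

\subsection{Folded Symplectic Manifolds}

Let $X$ be a closed oriented 4-manifold. A closed 2-form $\omega$ is
\emph{folded symplectic} if $\omega^2$ vanishes transversely along a
hypersurface $Z$, the \emph{fold}, and $\omega|_Z$ has no zeros. Write
$\omega^2=r\cdot\mathrm{vol}$ and $X_\pm=\{\pm r\ge0\}$. We assume that
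the fold is \emph{circle-invariant}. Thus $Z$ is a principal circle
bundle over a surface $V$, with a connection form $\alpha$, and the
generator $R$ of the action spans $\ker(\omega|_Z)$. Along $Z$,
\[
  TX=F\oplus K\oplus\R R,\qquad F=\ker\alpha\subset TZ,\qquad K=\R\del_r .
\]
As in \cite[\S1.1]{vB}, $X_\pm$ carries an almost complex structure
$J_\pm$ that is smooth up to $Z$. On $F$ both are the lift of one
complex structure on $V$, while
\[
  J_\pm\del_r=\pm R .
\]

\section{Motivating Example}

The idea of the proof is visible on the Riemann sphere. Let
$\Sigma_+=\{|z|\le1\}$ and $S=\Sigma_-=\{|z|\ge1\}\cup\{\infty\}$. A
real function $x=\sum x_nz^n$ on the unit circle is the real part of
the boundary value of
\[
  \Phi x=x_0+2\sum_{n<0}x_nz^n ,
\]
which is holomorphic on $\Sigma_-$. If we ignore the directions in $F$,
the model for the linearized problem asks for holomorphic functions
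$w_\pm$ on $\Sigma_\pm$ with
\[
  w_-=w_+-\Phi\big((1-a)\Re w_+\big)\qquad\text{on }|z|=1,
\]
where $a$ is a given real function on the circle. Move the last term to
the left. The condition then says that the holomorphic function
$w_-+\Phi((1-a)\Re w_+)$ continues $w_+$ to the whole sphere. So $w_+$
is a constant $c$ and $w_-=c-(\Re c)\,\Phi(1-a)$, whatever $a$ is.

In general $S$ and $\Sigma_-$ are different surfaces. We will carry
$\Phi x$ from one to the other through a collar of their common
boundary.

\section{Folded Holomorphic Maps}

\subsection{Domains and Tunneling Maps}

We recall the objects of \cite[\S\S3--5]{vB}, in the form in which they
are linearized there. All maps are smooth up to the boundary.

The domain is a closed Riemann surface
$(\Sigma,j)$, cut into $\Sigma_+$ and $\Sigma_-$ by a closed
1-manifold $\sigma$. There is a second closed Riemann surface
$\Sigma_+\cup_\sigma S$, where $S$ is connected and has an interior
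marked point $p$. In particular,
\begin{equation}\label{eq:side}
  \del S=\del\Sigma_-\quad\text{as oriented manifolds.}
\end{equation}
A hat denotes restriction to $\sigma$.

\begin{definition}[Tunneling Maps]
A \emph{tunneling map} is a map $v:S\setminus\{p\}\to Z$, asymptotic at
$p$ to a fiber, such that $v^*\alpha\circ j$ is closed and the
projection of $v$ to $V$ is holomorphic. Two tunneling maps $v_\pm$ are
\emph{conjugate} if
\begin{enumerate}[(i)]
\item they have the same projection $\bar v:S\to V$;
\item the form $\lambda=(v_+^*\alpha+v_-^*\alpha)\circ j$ vanishes on
  $T\sigma$, and $\lambda=f\circ d\bar v$ for a smooth fiberwise real
  linear function $f:\bar v^*TV\to\R$;
\item their limits along each ray into $p$ add up to zero, for a fixed
  parametrization of the limiting fiber by $\R/\mathbb Z$.
\end{enumerate}
\end{definition}

\begin{definition}[Folded Holomorphic Maps]
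A \emph{folded holomorphic map} is a pair of $J_\pm$-holomorphic maps
$u_\pm:\Sigma_\pm\to X_\pm$ with $u_\pm^{-1}(Z)=\sigma$ and
$\hat u_\pm=\hat v_\pm$ for conjugate tunneling maps $v_\pm$.
\end{definition}

Fix such a map and assume, as in \cite[\S6]{vB}, that it is transverse
to $Z$. The \emph{gap function} $a:\sigma\to(0,\infty)$ is defined by
$u_-^*dr=a\,u_+^*dr$ along $\sigma$. Let $H_\pm=u_\pm^*TX$, with $i$
acting as $J_\pm$. We identify both bundles $v_\pm^*F$ with
$\bar v^*TV$; this identification is called $A^F$ in \cite{vB}. A
vector in $\hat H_\pm$ is then written as
\[
  \zeta+x\del_r+yR=\zeta+(x\pm iy)\del_r,\qquad \zeta\in\bar v^*TV .
\]

A \emph{Cauchy--Riemann operator} on a complex vector bundle is the
$(0,1)$-part of a complex connection plus a smooth real linear term of
order zero. The linearizations $D_{u_\pm}$ of the holomorphic map
equation are Cauchy--Riemann operators on $H_\pm$.

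\subsection{Sobolev Spaces}

On a bordered surface, $H^s$ is the space of restrictions of $H^s$
sections from a closed surface containing it, and $\|\cdot\|_s$ is its
norm. Put
\[
  \bH^s=H^s(\Sigma_+)\oplus H^s(\Sigma_-).
\]
We omit the bundles when they are clear. Dimensions and indices are
real. We use the following textbook facts.

\begin{enumerate}[(A)]
\item \emph{Sobolev spaces} (\cite[Ch.~1]{LM}, \cite[Ch.~4]{Ta}).
  Smooth sections are dense in $H^s$, the inclusion
  $H^s\subset H^{s-1}$ is compact, and the spaces with $s\ge0$ form an
  interpolation scale. For $s>\frac12$ the trace map
  $H^s\to H^{s-1/2}(\sigma)$ is bounded and onto. For
  $\frac12<s<\frac32$, restriction identifies $H^{s-1}(\Sigma)$ with
  $\bH^{s-1}$, and $H^s(\Sigma)$ with the pairs in $\bH^s$ whose traces
  agree.

\item \emph{The Dirichlet and Neumann problems} (\cite[Ch.~2]{LM},
  \cite[Ch.~5]{Ta}). For smooth data on $S$ the Dirichlet problem for
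  $\Delta$ has a unique smooth solution. Smooth Neumann data of mean
  zero determine a smooth harmonic function up to a constant. Let
  $s>\frac12$ and let $w$ be a smooth function on $S$. If $w$ is
  harmonic, then
  \[
    \|w\|_s\le c\,\|\hat w\|_{s-1/2},\qquad
    \|w-w(p)\|_s\le c\,\|\del_n w\|_{s-3/2},
  \]
  where $\del_n$ is the normal derivative on $\sigma$. If instead
  $\hat w=0$, then $\|w\|_{s+1}\le c\,\|\Delta w\|_{s-1}$.

\item \emph{Riemann--Roch on a closed surface} (\cite[Ch.~IV]{We},
  \cite[Thm.~C.1.10]{MS}). Let $W\to\Sigma$ be a complex bundle of rank
  $n$ with a complex connection $\nabla$. For every $s$ the operator
  $\delbar=\nabla^{0,1}:H^s(\Sigma)\to H^{s-1}(\Sigma)$ is Fredholm of
  index $2c_1(W)+n\chi(\Sigma)$. Its range is the $L^2$-annihilator of
  a fixed finite dimensional space $\mathcal C$ of smooth forms. If
  $\xi$ is a distribution with $\delbar\xi\in H^{s-1}(\Sigma)$, then
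  $\xi\in H^s(\Sigma)$.

\item \emph{The Maslov index} (\cite[Thms.~C.3.5, C.3.10]{MS}). If
  $P\subset W|_\sigma$ is a totally real subbundle of rank $n$, then
  $2c_1(W)=\mu(W|_{\Sigma_+},P)+\mu(W|_{\Sigma_-},P)$.
\end{enumerate}

\section{Properties of the Folded Diagonal}

The pairs $(\hat v_+,\hat v_-)$ of boundary values of conjugate
tunneling maps form the \emph{folded diagonal}. Its linearization is
the graph of an operator $B$, which we now describe.

\subsection{The Boundary Operator}

\begin{definition}[Schwarz Operator]
For smooth $x:\sigma\to\R$ let $\Phi x=\tilde x+ig$, where $\tilde x$
and $g$ are the real harmonic functions on $S$ with
\[
  \tilde x|_\sigma=x,\qquad dg\circ j=dx\ \text{ on }T\sigma,\qquad g(p)=0 .
\]
\end{definition}

The Neumann problem for $g$ is solvable because $\int_\sigma dx=0$. By
(B), $\Phi$ extends to a bounded operator
$H^{s-1/2}(\sigma,\R)\to H^s(S,\C)$ for each $s>\frac12$.

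Let $\mathcal H_n(S)$ be the space of closed and coclosed 1-forms
$\kappa$ with $\kappa\circ j=0$ on $T\sigma$. It is finite dimensional,
since uniqueness for the Neumann problem makes it inject into
$H^1(S;\R)$. Harmonicity of $\tilde x$ and $g$ together with the
Neumann condition is equivalent to
\begin{equation}\label{eq:Hn}
  2\Im\delbar\Phi x=d\tilde x\circ j+dg\ \in\ \mathcal H_n(S).
\end{equation}
A $(0,1)$-form is determined by its imaginary part. So $\delbar\Phi x$
lies in a fixed finite dimensional space of smooth forms.

\begin{definition}[Boundary Operator]
For a section $\hat\xi=\zeta+w\del_r$ of $\hat H_+$, with $w$ complex
valued, put
\[
  f_\C(\zeta)=f(\zeta)-if(i\zeta),\qquad
  A\hat\xi=\zeta+\big(w-f_\C(\zeta)\big)\del_r,\qquad
  \ell\hat\xi=(1-a)\Re w-f(\zeta).
\]
Thus $A:\hat H_+\to\hat H_-$ is an isomorphism of complex vector
bundles and $\ell\hat\xi$ is a real function. Define the section
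\begin{equation}\label{eq:B}
  B\hat\xi=A\hat\xi-(\Phi\,\ell\hat\xi)|_\sigma\cdot\del_r
  \qquad\text{of }\hat H_- .
\end{equation}
\end{definition}

This is the operator of \cite[\S5.1]{vB}, where it is written as
\[
  A^F\xi^F+A^E(\xi^E-f_\C\xi^F)+C\big((1-a)\xi^E-f_\C\xi^F\big).
\]
There $\xi^F=\zeta$, $\xi^E=w\del_r$, and $f_\C\xi^F$ stands for
$f_\C(\zeta)\del_r$. The map $A^E$ is complex linear and fixes
$\del_r$, so the first two terms are $A\hat\xi$. The operator $C$ sends
$x\del_r+yR$ to $-x\del_r+\hat gR$, with $g$ given by \eqref{eq:Hn} and
$g(p)=0$. In $\hat H_-$ this vector is $-(\Phi x)|_\sigma\cdot\del_r$.

The next lemma moves $\Phi$ from $S$ to any other surface with the same
oriented boundary.

\begin{lemma}\label{lem:extension}
Let $\Omega$ be a compact Riemann surface with $\del\Omega=\del S$ as
oriented manifolds, and let $s>\frac12$. There is a bounded operator
$T:H^{s-1/2}(\sigma,\R)\to H^s(\Omega,\C)$ such that $Tx=\Phi x$ on
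$\sigma$ and $\delbar T:H^{s-1/2}(\sigma,\R)\to H^{s-1}(\Omega)$ is
compact.
\end{lemma}

\begin{proof}
Let $Y$ be a positively oriented vector field on the boundary. On both
surfaces $jY$ points inward. So both have a collar $[0,1)\times\sigma$,
with first coordinate $t$, such that $\del_t=jY$ at $t=0$. Identify the
two collars. The complex structures then agree at $t=0$, so
$j_\Omega-j_S=tk$ for a smooth endomorphism $k$.

Let $\beta$ be a cutoff function supported in the collar and equal to 1
near $\sigma$, and put $Tx=\beta\,\Phi x$. For smooth $x$ and $w=Tx$,
\[
  \delbar_\Omega w=\delbar_Sw+\tfrac i2\,\big(d(tw)-w\,dt\big)\circ k .
\]
We claim that each term on the right is bounded in $H^s$ by
$c\|\Phi x\|_s$. For $w\,dt$ this is clear. For
$\delbar_Sw=\Phi x\,\delbar\beta+\beta\,\delbar\Phi x$ it holds because
the $H^s$ and $H^{s-1}$ norms are equivalent on the finite dimensional
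space containing $\delbar\Phi x$. Finally, $tw$ vanishes on $\sigma$,
and on $S$ we have $\Delta(tw)=[\Delta,t\beta]\,\Phi x$. The commutator
has order one, so (B) gives $\|tw\|_{s+1}\le c\|\Phi x\|_s$.

By density $\delbar T$ is bounded into $H^s(\Omega)$. Hence it is
compact into $H^{s-1}(\Omega)$.
\end{proof}

\subsection{Deformations of the Folded Diagonal}\label{sec:deformations}

Here we check that $B$ is the linearization of the folded diagonal.
This is the content of \cite[\S5]{vB}, and we obtain it from Cartan's
formula. Nothing in this subsection is used in
Section~\ref{sec:fredholm}.

Consider variations $\xi_\pm=\zeta+y_\pm R$ of $v_\pm$ and $h$ of $j$.
They are smooth off $p$, and $\zeta$ and $y_\pm$ are continuous at $p$.
Let $\dot\lambda_\pm$ be the resulting variation of
$v_\pm^*\alpha\circ j$, and let
$\dot\lambda=\dot\lambda_++\dot\lambda_-$. We have a \emph{deformation}
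of the conjugate pair, with fixed limiting fiber, if
\begin{equation}\label{eq:deformation}
  \delbar\zeta+\tfrac i2\,d\bar v\circ h=0,\qquad
  d\dot\lambda_\pm=0,\qquad
  \dot\lambda|_{T\sigma}=0,\qquad
  \zeta(p)=0,\qquad (y_++y_-)(p)=0,
\end{equation}
and if, to first order, $\lambda$ still vanishes at the critical points
of $\bar v$.

\begin{lemma}\label{lem:deformations}
Suppose that $\bar v$ is not constant.
\begin{enumerate}[(i)]
\item Every deformation satisfies $\hat\xi_-=B\hat\xi_+$.
\item Assume that the critical points $q$ of $\bar v$ are simple and
  lie off $\sigma\cup\{p\}$. Assume also that $f=0$, or that
  $\nabla f:T_{\bar v(q)}V\to T_q^*S$ is onto for each $q$. Then every
  smooth section of $\hat v_+^*TZ$ is the value $\hat\xi_+$ of a
  deformation.
\item $B\,du_+(\eta)=du_-(\eta)$ for every section $\eta$ of
  $T\Sigma|_\sigma$.
\end{enumerate}
\end{lemma}

The assumptions in (ii) are the genericity conditions used in
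\cite[\S5]{vB}. Parts (i) and (ii) identify $B$ on $TZ$. Since $u_+$ is
transverse to $Z$, part (iii) says that $B$ is the unique linear
extension to $TX$ that is invariant under reparametrizations of
$\Sigma$.

\begin{proof}
We first show that the first equation in \eqref{eq:deformation} implies
\begin{equation}\label{eq:cartan}
  \dot\lambda=d[f(\zeta)]-dg\circ j,\qquad\text{where }\
  g=-y_+-y_--f(i\zeta).
\end{equation}
By continuity we may work off the critical points, where
$\zeta=d\bar v(\eta)$ for a vector field $\eta$. The infinitesimal
reparametrization $(dv_\pm(\eta),\mathcal L_\eta j)$ solves the same
equation with the same $\zeta$, so $h=\mathcal L_\eta j$. It changes
the closed form $\lambda$ by
$\mathcal L_\eta\lambda=d[\lambda(\eta)]=d[f(\zeta)]$. The rest of the
variation fixes $j$ and moves $v_\pm$ along the fibers by
$y_\pm-v_\pm^*\alpha(\eta)$. These two functions add up to
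$y_++y_-+\lambda(j\eta)=-g$, so they change $\lambda$ by $-dg\circ j$.
This proves \eqref{eq:cartan}.

(i) Given $\zeta(p)=0$ and \eqref{eq:cartan}, the conditions
$d\dot\lambda=0$, $\dot\lambda|_{T\sigma}=0$ and $(y_++y_-)(p)=0$ say
exactly that $g=\Im\Phi(f(\hat\zeta))$; the singularity at $p$ is
removable. Since $\ell\hat\xi_+=-f(\hat\zeta)$, on $\sigma$ we get
\[
  B\hat\xi_+=\zeta+i\big(y_++f(i\zeta)+g\big)\del_r=\zeta-iy_-\del_r=\hat\xi_- .
\]

(ii) Given $\hat\zeta$ and $\hat y_+$, put $g=\Im\Phi(f(\hat\zeta))$.
Extend $\hat\zeta$ to a section $\zeta$ that vanishes near $p$, is
holomorphic near each $q$, and satisfies $(\nabla f)(\zeta)=dg\circ j$
at $q$. The first equation in \eqref{eq:deformation} determines $h$,
which vanishes near these points. Then $d\dot\lambda_+=0$ is a
Dirichlet problem for $y_+$ with smooth data. Solve it and set
$y_-=-y_+-f(i\zeta)-g$. By \eqref{eq:cartan} all of
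\eqref{eq:deformation} holds. A critical point $q$ moves with the
velocity $\nu$ given by $\nabla_\nu d\bar v+\nabla\zeta=0$. So the value
of $\lambda$ there changes by
\[
  \nabla_\nu\lambda+\dot\lambda
  =-f(\nabla\zeta)+d[f(\zeta)]-dg\circ j=(\nabla f)(\zeta)-dg\circ j=0 .
\]

(iii) Along $\sigma$ write $du_\pm=d\bar v+w_\pm\del_r$, with complex
linear 1-forms $w_\pm$. For $Y\in T\sigma$ we have
$w_\pm(Y)=\pm i\,v_\pm^*\alpha(Y)$, and hence
$f_\C(d\bar v\,Y)=-i\lambda(jY)=w_+(Y)-w_-(Y)$. By complex linearity,
$f_\C\circ d\bar v=w_+-w_-$ on $T\Sigma|_\sigma$. This says that
$A\,du_+=du_-$, and its real part says that $\ell\,du_+=0$.
\end{proof}

\section{The Linearized Operator}\label{sec:fredholm}

We first restate the Riemann--Roch theorem for a closed surface that
has been cut along $\sigma$. For $s<\frac32$ this is only a change of
notation. Larger $s$ is handled by the usual method of tangential
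differentiation.

\begin{lemma}\label{lem:cut}
Let $W\to\Sigma$ be a complex bundle of rank $n$, and let $D_\pm$ be
Cauchy--Riemann operators on $W|_{\Sigma_\pm}$. For $s>\frac12$ the
operator
\[
  \bH^s\to\bH^{s-1}\oplus H^{s-1/2}(\sigma),\qquad
  (\xi_+,\xi_-)\mapsto(D_+\xi_+,\ D_-\xi_-,\ \hat\xi_--\hat\xi_+)
\]
is Fredholm of index $2c_1(W)+n\chi(\Sigma)$.
\end{lemma}

\begin{proof}
Terms of order zero are compact, so we may take $D_\pm$ to be the
restrictions of one operator $\delbar=\nabla^{0,1}$ on $W$. The last
component is onto. It therefore suffices to prove the statement for
\begin{equation}\label{eq:nojump}
  \delbar:\{\xi\in\bH^s\mid\hat\xi_+=\hat\xi_-\}\to\bH^{s-1}.
\end{equation}
For $s<\frac32$ this is the operator in (C), by (A).

For larger $s$ we show that, for all integers $k\ge0$,
\begin{equation}\label{eq:regularity}
  \xi\in L^2(\Sigma),\quad\delbar\xi\in\bH^k
  \quad\Longrightarrow\quad\xi\in\bH^{k+1},
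\end{equation}
where $\delbar\xi$ is taken as a distribution on $\Sigma$. By (C) we
have $\xi\in H^1(\Sigma)$, which settles $k=0$. Let $k\ge1$, so that
$\xi\in\bH^k$ by induction. Let $Y$ be a vector field on $\Sigma$
tangent to $\sigma$. Differentiation along $Y$ creates no term
supported on $\sigma$, and $[\delbar,\nabla_Y]$ has order one. Hence
\[
  \delbar\nabla_Y\xi=\nabla_Y\delbar\xi+[\delbar,\nabla_Y]\xi\in\bH^{k-1},
\]
and $\nabla_Y\xi\in\bH^k$ by induction. Then also
$i\nabla_{jY}\xi=2\,\delbar\xi(Y)-\nabla_Y\xi\in\bH^k$. The fields $Y$
and $jY$ span $T\Sigma$, so \eqref{eq:regularity} follows.

Let $G:L^2(\Sigma)\to H^1(\Sigma)$ be a bounded operator that vanishes
on $\mathcal C$ and is a right inverse of $\delbar$ on
$\mathcal C^\perp$. By \eqref{eq:regularity} and the closed graph
theorem, $G:\bH^{s-1}\to\bH^s$ is bounded for integers $s\ge1$. By
interpolation it is bounded for all real $s\ge1$. So the range of
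\eqref{eq:nojump} is $\bH^{s-1}\cap\mathcal C^\perp$, of codimension
$\dim\mathcal C$. The kernel is the same as in (C), and therefore so is
the index.
\end{proof}

Choose a real line subbundle $\mathfrak l$ of $\bar v^*TV|_\sigma$ and
define the totally real subbundles
\[
  F_\pm=K\oplus\mathfrak l\subset\hat H_\pm .
\]
The choice in \cite{vB} is
$\mathfrak l=d\bar v(T\sigma)=\pi_F\,du_\pm(T\sigma)$, where $\pi_F$ is
the projection to $F$. It is available when $d\bar v$ has no zeros on
$\sigma$. We can now prove the main theorem of \cite[\S6]{vB}.

\begin{theorem}[von Bergmann]\label{thm:main}
Let $(u_+,u_-)$ be a folded holomorphic map that is transverse to a
circle-invariant fold. For every real $s>\frac12$ the operator
\begin{gather*}
  D_B^s:\ \bigoplus_\pm H^s(\Sigma_\pm,H_\pm)\ \longrightarrow\
  \bigoplus_\pm H^{s-1}(\Sigma_\pm,\Lambda^{0,1}\otimes H_\pm)
  \ \oplus\ H^{s-1/2}(\sigma,\hat H_-),\\
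  (\xi_+,\xi_-)\mapsto
  \big(D_{u_+}\xi_+,\ D_{u_-}\xi_-,\ \hat\xi_--B\hat\xi_+\big)
\end{gather*}
is Fredholm, and
\[
  \ind D_B^s=\mu(H_+,F_+)+\mu(H_-,F_-)+2\chi(\Sigma).
\]
Its kernel does not depend on $s$, and the elements of the kernel are
smooth up to $\sigma$.
\end{theorem}

\begin{proof}
By \eqref{eq:side}, Lemma~\ref{lem:extension} applies to
$\Omega=\Sigma_-$. Extend $\del_r$ from $\sigma$ to a smooth section
$e$ of $H_-$ and put $Nx=(Tx)\,e$. Then
\[
  B\hat\xi_+=A\hat\xi_+-(N\ell\hat\xi_+)|_\sigma .
\]
Moreover $D_{u_-}N:H^{s-1/2}(\sigma)\to H^{s-1}(\Sigma_-)$ is compact,
because $D_{u_-}Nx$ is $\delbar(Tx)\otimes e$ plus a term of order zero
in $Tx$. The change of unknown
\[
  U(\xi_+,\xi_-)=(\xi_+,\ \xi_--N\ell\hat\xi_+)
\]
is an automorphism of $\bH^s$; its inverse has a plus sign. We have
\begin{equation}\label{eq:key}
  D_B^s\,U(\xi_+,\xi_-)
  =\big(D_{u_+}\xi_+,\ D_{u_-}\xi_-,\ \hat\xi_--A\hat\xi_+\big)
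  -\big(0,\ D_{u_-}N\ell\hat\xi_+,\ 0\big).
\end{equation}
The second term is compact. The first is the operator of
Lemma~\ref{lem:cut} for the smooth rank 2 bundle $W=H_+\cup_AH_-$
obtained by gluing with $A$. So $D_B^s$ is Fredholm of index
$2c_1(W)+2\chi(\Sigma)$.

Scaling $f$ to zero keeps $A$ invertible, so it does not change
$c_1(W)$. For $f=0$ the map $A$ takes $F_+$ to $F_-$. The index formula
now follows from (D).

Finally let $s<s'$. The target of $D_B^{s'}$ is dense in that of
$D_B^s$, so $\coker D_B^{s'}$ maps onto the finite dimensional space
$\coker D_B^s$. Since the indices agree,
$\dim\ker D_B^{s'}\ge\dim\ker D_B^s$. But
$\ker D_B^{s'}\subset\ker D_B^s$, so the kernels are equal. They lie in
every $\bH^{s'}$ and thus consist of smooth sections.
\end{proof}

The proof works for arbitrary Cauchy--Riemann operators on $H_\pm$,
arbitrary smooth $a$ and $f$ on $\sigma$, and any complex linear
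identification of $\hat u_+^*F$ with $\hat u_-^*F$. In particular it
does not use $a>0$, which the proof in \cite{vB} relies on. The
following remark explains the difference.

\begin{remark}
The symbol condition that \cite{vB} verifies on the way to the theorem
can be read off from \eqref{eq:B}. Let $\hat H_\pm'$ and $\hat H_\pm''$
be the eigenbundles of $J_\pm$ in $\hat H_\pm\otimes_\R\C$ for the
eigenvalues $\sqrt{-1}$ and $-\sqrt{-1}$. At a covector that is
positive on $\del\Sigma_+$, the condition asks that the symbol of $B$
map $\hat H_+'$ isomorphically onto a complement of $\hat H_-''$. The
map $A$ does so. The Hilbert transform $x\mapsto\Im\Phi x|_\sigma$ has
symbol $\sqrt{-1}$ at this covector. So the symbol of $B-A$ takes its
values in the span of $(1+\sqrt{-1}J_-)\del_r\in\hat H_-''$, and does
not affect the condition.

The symbol stated in \cite[\S5.1]{vB} has $1-\sqrt{-1}J_-$ in this
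place. It belongs to the operator $B'$ in which $\Phi x$ is replaced by
its complex conjugate. The definition in \cite{vB} and
Lemma~\ref{lem:deformations} both give $B$. The sign does no harm,
because our proof also covers $B'$, with the nonlocal term absorbed on
the other side.

To see this, let $T'$ be given by Lemma~\ref{lem:extension} for
$\Omega=(\Sigma_+,-j)$. Extend $\del_r$ to a section $e'$ of $H_+$ and
put $N'x=\overline{T'x}\,e'$. Let $\ell$ act on sections over
$\Sigma_+$ through their traces. Then $D_{u_+}N'$ is compact, and
\[
  B'\hat\xi_+=A\,(\xi_+-N'\ell\xi_+)|_\sigma,\qquad \ell N'=1-a .
\]
As $a$ has no zeros, $1-N'\ell$ is invertible, with inverse
$1+N'a^{-1}\ell$. Using this inverse on $\xi_+$ as the change of
unknown turns $D^s_{B'}$ into the first term of \eqref{eq:key} plus a
compact operator. The rest of the proof is the same.
\end{remark}

\end{document}
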